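\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title[Lehmer numbers]{On the counting function in Lehmer's totient problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of composite $n\le x$ with $\varphi(n)\mid n-1$ is shown to be
$O\big(x^{1/2}\exp(-c(\log x)^{1/4}(\log\log x)^{3/4})\big)$ for some $c>0$. Earlier estimates improved on $x^{1/2}$ only by a power of $\log x$. The same bound is obtained for other shifts and for Giuga numbers.
\end{abstract}

\maketitle

\section{Introduction}

Every prime $n$ satisfies $\varphi(n)\mid n-1$, where $\varphi$ is Euler's function. In 1932, Lehmer \cite{L} asked whether a composite number can do the same. Such a number is now called a \emph{Lehmer number}. None has been found, and it is not even known that there are only finitely many. We are concerned with upper bounds for $\mathscr L(x)$, the number of Lehmer numbers not exceeding $x$.

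The exponent $1/2$ is a natural threshold for this problem. If $d$ divides a Lehmer number $n$, then $n\equiv0 \bmod d$ and $n\equiv1\bmod\varphi(d)$. The two moduli are necessarily coprime, so $d$ divides at most $1+x/(d\varphi(d))$ Lehmer numbers up to $x$. Pomerance \cite{P} showed that the divisors of a Lehmer number lie close together. One may therefore take $d$ near $x^{1/2}$, and in this way he obtained
\[
\mathscr L(x)\ll x^{1/2}(\log x)^{3/4}.
\]
Later work has concerned the logarithmic factor. It was reduced by Shan \cite{S} and by Banks and Luca \cite{BL}, and then Banks, G\"ulo\u glu and Nevans \cite{BGN} proved that $\mathscr L(x)=o(x^{1/2})$. The sharpest estimate known to us is that of Luca and Pomerance \cite{LP},
\begin{equation}\label{LP}
\mathscr L(x)\le x^{1/2}(\log x)^{-1/2+o(1)}\qquad(x\to\infty).
\end{equation}

We save more than any power of $\log x$. Throughout, write
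\[
\Lambda(x)=(\log x)^{1/4}(\log\log x)^{3/4}\qquad(x\ge3).
\]

\begin{thm}\label{T1}
There is an absolute constant $c>0$ such that
\[
\mathscr L(x)\ll x^{1/2}\exp(-c\Lambda(x)).
\]
\end{thm}

The theorem does not decide Lehmer's question, and it does not lower the exponent $1/2$. It does show that the sum of $n^{-1/2}(\log n)^A$ over all Lehmer numbers converges for every $A$. This does not follow from \eqref{LP} even when $A=0$.

Two ingredients are added to Pomerance's argument. The first is that the product $d$ of the smaller prime factors of a Lehmer number lies in a thin set, because $d/\varphi(d)$ is close to an integer. Spacing arguments of this kind go back to the work of Erd\H os \cite{E} on primitive abundant numbers; see also Avidon \cite{A}. We show that this gives a saving unless the sizes of the prime factors follow a rigid pattern. The second ingredient is a mean value estimate for that pattern, in which a high power of the exponential sum over the thin set serves as a positive definite weight. Positivity is used in a similar spirit in Heath-Brown's work \cite{HB} on large values of Dirichlet polynomials.

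The papers \cite{P,BGN} also treat the relation $\varphi(n)\mid n-h$. When $h>0$ it may have a family of trivial solutions $n=hp$ with $p$ prime. Let $\mathscr L_h(x)$ count the solutions $n\le x$ that are not of this form.

\begin{thm}\label{T2}
There is an absolute constant $c>0$ such that for each fixed integer $h\ne0$ one has
\[
\mathscr L_h(x)\ll_h x^{1/2}\exp(-c\Lambda(x)).
\]
\end{thm}

The method also applies to an additive analogue of Lehmer's problem. For $\delta=\pm1$, let $G_\delta(x)$ be the number of composite $n\le x$ such that $n/p\equiv\delta\bmod p$ for all primes $p\mid n$. For $\delta=1$ these are the Giuga numbers. The case $\delta=-1$ includes the composite primary pseudoperfect numbers. Bounds of square-root type are known for both signs; see Grau and S\'anchez Gal\'an \cite{GS}, who prove $G_1(x)\ll x^{1/2}$, and the work cited there. They have a much stronger estimate for those Giuga numbers that are also Carmichael numbers. We need no such extra condition.

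\begin{thm}\label{T3}
There is an absolute constant $c>0$ such that
\[
G_{\delta}(x)\ll x^{1/2}\exp(-c\Lambda(x))\qquad(\delta=\pm1).
\]
\end{thm}

\section{Proof of Theorem \ref{T1}}

All three theorems rest on one concentration estimate. Let $g$ be either of the functions
\[
g(u)=\log\frac{u}{u-1},\qquad g(u)=\frac1u\qquad(u\ge2).
\]
We call these the logarithmic case and the reciprocal case. For a positive rational number $\varrho=\prod_p p^{\nu_p(\varrho)}$, put $f(\varrho)=\sum_p\nu_p(\varrho)g(p)$. For square-free $n$, the value $f(n)$ is then $\log(n/\varphi(n))$ or $\sum_{p\mid n}1/p$, respectively.

\begin{thm}\label{T4}
Let $x\ge3$, $\alpha\in\mathbb R$ and $L=\exp((\log x)^{1/4})$. Let $\mathscr N$ be the set of numbers $n=p_1\cdots p_r\in(x/2,x]$, with $r$ arbitrary and primes $p_1<\dots<p_r$, such that
\begin{equation}\label{hyp}
|f(n)-\alpha|\le L/x,\qquad p_l\le Lp_1\cdots p_{l-1}\quad(1\le l\le r).
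\end{equation}
Then $\#\mathscr N\ll x^{1/2}\exp(-c\Lambda(x))$. Both $c>0$ and the implied constant are absolute.
\end{thm}

We prove this first, and deduce Theorem \ref{T1} at the end of the section.

\subsection*{Preparations}
We need two properties of $f$. For natural numbers $u,v$ and positive rational $\varrho$,
\begin{align}
f(u/v)\ne0&\quad\Longrightarrow\quad |f(u/v)|\ge1/(uv),\label{f1}\\
f(\varrho)=0&\quad\Longrightarrow\quad p\mid\nu_p(\varrho)\ \text{ for all primes }p.\label{f2}
\end{align}
In the reciprocal case both follow on clearing denominators. In the logarithmic case, $e^{f(u/v)}$ is a quotient of two natural numbers not exceeding $uv$, which gives \eqref{f1}. Further, the largest prime occurring in a number $\varrho\neq1$ occurs in $e^{f(\varrho)}$ with the same exponent. Hence $f(\varrho)=0$ forces $\varrho=1$, and \eqref{f2} follows.

Call $uv$ the \emph{height} of the reduced fraction $u/v$. By \eqref{f1}, distinct values of $f$ at rationals of height at most $Y$ differ by at least $Y^{-2}$. By \eqref{f2}, the function $f$ is injective on the square-free numbers.

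Next, suppose that $\theta,c_1,\dots,c_i$ are non-negative and $c_l\le c_1+\dots+c_{l-1}+\theta$ for all $l$. Then for each $z\in[0,c_1+\dots+c_i+\theta]$ there is a set $J\subseteq\{1,\dots,i\}$ with
\begin{equation}\label{greedy}
z-\theta\le\sum_{l\in J}c_l\le z.
\end{equation}
This is Pomerance's device in additive form. It is trivial for $i=0$. For the inductive step, apply the case $i-1$ to $z$ if $z\le c_1+\dots+c_{i-1}+\theta$, and to $z-c_i$ otherwise.

For $T>0$ we use the mean value
\[
M_T(G)=\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)G(t)\,\mathrm dt.
\]
One has $M_T(e^{\ii ut})=K(Tu)$, where $K(u)=(2u^{-1}\sin(u/2))^2$. The kernel $K$ is non-negative, is at least $\frac12$ on $[-1,1]$, and is $O(1/(1+u^2))$. Thus, if the elements of a set $\mathscr U\subset\mathbb R$ differ by at least $Y^{-2}$, then
\begin{equation}\label{space}
\sum_{u\in\mathscr U}K(T(u-\beta))\ll1+Y^2/T\qquad(\beta\in\mathbb R).
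\end{equation}

For $a\in\mathbb N$ put
\[
S_a(t)=\sum_{e^{a-1}<q\le e^a}e^{\ii tg(q)},
\]
where $q$ runs over all integers in the range indicated.

\begin{lemma}\label{vino}
There is an absolute constant $c_0>0$ such that whenever $e^{9a/8}\le|t|\le e^b$, one has
\[
S_a(t)\ll \exp(a-c_0a^3/b^2).
\]
The implied constant is absolute.
\end{lemma}

\begin{proof}
Since $a^3/b^2\le a$, we may suppose that $a$ is large. It suffices to estimate the sum $S$ of $e^{2\pi\ii\psi(q)}$ over a subinterval of $[N,2N]$, where $\psi=tg/(2\pi)$ and $N$ is $e^{a-1}$ or $2e^{a-1}$. Put $F=|t|/(2\pi N)$, so that $N^{1/8}\ll F\le e^b$. The expression $u^k|g^{(k)}(u)|/k!$ equals $((1-1/u)^{-k}-1)/k$ or $1/u$, and therefore lies between $1/u$ and $2^{k+1}/u$. Hence
\[
4^{-k^3}F\le u^k|\psi^{(k)}(u)|/k!\le4^{k^3}F\qquad(k\ge1,\ N\le u\le2N).
\]
Under these inequalities, and for $F\ge N^4$, Vinogradov's estimate \cite[Theorem 8.25]{IK} asserts that
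\[
S\ll N\exp\big(-2^{-18}(\log N)^3(\log F)^{-2}\big),
\]
with an absolute implied constant. This is acceptable.

For $F<N^4$ we use van der Corput's estimate \cite[Theorems 5.9 and 5.13]{T}. For fixed $k\ge2$ and $|\psi^{(k)}|\asymp\lambda$, it states that
\[
S\ll N\lambda^{1/(2^k-2)}+N^{1-2^{2-k}}\lambda^{-1/(2^k-2)}.
\]
Here $\lambda=FN^{-k}$. Take $k=2$ if $F\le N^{3/2}$, and $k=5$ otherwise. In both cases $S\ll N^{119/120}$, which is again acceptable.
\end{proof}

Let $\eps>0$ be a small absolute constant, to be fixed later, and put
\[
W=\eps\Big(\frac{\log x}{\log\log x}\Big)^{1/4},\qquad \Delta=W\log\log x=\eps\Lambda(x).
\]
Then $W+\log L=o(\Delta)$ and
\begin{equation}\label{param}
W^{-3}\log x=\eps^{-4}\Delta.
\end{equation}
We suppose that $x$ is large in terms of $\eps$. Until $\eps$ is fixed, implied constants are absolute, and in particular independent of $\eps$.

\subsection*{Numbers with many prime factors}
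Suppose that $n\in\mathscr N$ has more than $W$ prime factors. Apply \eqref{greedy} with $c_l=\log p_l$, $\theta=\log L$ and $z=\frac12\log n$. This gives a factorisation $n=uv$ with $u,v\le Lx^{1/2}$, and we may suppose that $u$ has more than $W/2$ prime factors. Given $u$, the value $f(v)$ lies in an interval of length $2L/x$. There are thus at most $1+2L^3$ choices for $v$.

Put $Z=W/\log\log x$. By Rankin's trick, the number of choices for $u$ is at most
\[
Lx^{1/2}Z^{-W/2}\prod_{p\le x}\Big(1+\frac Zp\Big)\le Lx^{1/2}Z^{-W/2}e^{2W}.
\]
Since $\log Z\sim\frac14\log\log x$, the numbers under consideration contribute at most $x^{1/2}e^{-\Delta/9}$ to $\#\mathscr N$.

\subsection*{Initial segments}
We sort the remaining $n\in\mathscr N$ into classes according to the value of $r\le W$ and the integers $a_l=\lceil\log p_l\rceil$. There are at most $W(1+\log x)^W\le e^{2\Delta}$ classes. Fix a non-empty one. Then $1\le a_1\le\dots\le a_r$. Write
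\[
a(J)=\sum_{l\in J}a_l,\qquad s_i=a_1+\dots+a_i,\qquad s=s_r,
\]
with $s_0=0$, and note that $|s-\log x|\le W$. Put $b_i=a_{i+1}$ for $0\le i<r$, and $b_r=s$. By \eqref{hyp},
\begin{equation}\label{dense}
b_i\le s_i+\Delta\qquad(0\le i\le r).
\end{equation}

Let $\mathscr D_i$ be the set of products $p_1\cdots p_i$ that arise from members of the class, so that $\mathscr D_0=\{1\}$ and $\mathscr D_r$ is the class itself. We have
\begin{equation}\label{near}
|f(d)-\alpha|\le e^{\Delta-b_i}\qquad(d\in\mathscr D_i).
\end{equation}
For $i=r$ this follows at once from \eqref{hyp}. For $i<r$, the inequality $g(p)\le2/p$ shows that the left side is at most $(2W+L)/p_{i+1}$, which is enough. Define $\eta_i$ by
\[
N_i=\#\mathscr D_i=\exp(s_i-\tfrac12b_i-\eta_i).
\]
We shall prove that if $\eps$ is small enough, then
\begin{equation}\label{goal}
\eta_r>3\Delta.
\end{equation}
All classes together then contribute at most $x^{1/2}e^{W/2-\Delta}$ to $\#\mathscr N$, and Theorem \ref{T4} follows with $c=\eps/9$.

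For $J\subseteq\{1,\dots,r\}$, let $\mathscr E(J)$ be the set of square-free products $\prod_{l\in J}q_l$ with primes $q_l\in(e^{a_l-1},e^{a_l}]$. Its elements do not exceed $e^{a(J)}$. Hence there are at most $e^{a(J)}$ of them, and their images under $f$ differ by at least $e^{-2a(J)}$. By \eqref{space}, the sum $F_J(t)=\sum_{v\in\mathscr E(J)}e^{\ii tf(v)}$ satisfies
\begin{equation}\label{ms}
M_T(|F_J|^2)\ll e^{a(J)}\big(1+e^{2a(J)}/T\big).
\end{equation}

\begin{lemma}\label{gap}
Let $0\le i'\le i\le r$ and $J\subseteq\{i'+1,\dots,i\}$. Then $\eta_i\ge-3\Delta$ and
\begin{equation}\label{desc}
\eta_i\ge\eta_{i'}+\tfrac12b_{i'}-|a(J)-\tfrac12b_i|-2\Delta.
\end{equation}
If $J$ is non-empty, with least element $l$, then
\begin{equation}\label{avoid}
|a(J)-\tfrac12b_i|\ge\tfrac12a_l-\eta_i-5\Delta.
\end{equation}
\end{lemma}

\begin{proof}
Each element of $\mathscr D_i$ has the form $duv$ with $d\in\mathscr D_{i'}$, $v\in\mathscr E(J)$ and $u\in\mathscr E(\{i'+1,\dots,i\}\setminus J)$. Given $d$ and $u$, the value $f(v)$ is confined by \eqref{near} to an interval of length $2e^{\Delta-b_i}$. Hence
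\begin{align*}
N_i&\le N_{i'}e^{s_i-s_{i'}-a(J)}\big(1+2e^{\Delta-b_i+2a(J)}\big)\\
&\le3N_{i'}\exp\big(s_i-s_{i'}-\tfrac12b_i+|a(J)-\tfrac12b_i|+\Delta\big),
\end{align*}
which yields \eqref{desc}.

By \eqref{greedy} and \eqref{dense}, some $J\subseteq\{1,\dots,i\}$ has $|a(J)-\frac12b_i|\le\Delta$. Since $\eta_0+\frac12b_0=0$, the case $i'=0$ of \eqref{desc} gives $\eta_i\ge-3\Delta$. For \eqref{avoid}, take $i'=l-1$ in \eqref{desc}, and use $b_{l-1}=a_l$ and $\eta_{l-1}\ge-3\Delta$.
\end{proof}

The next lemma improves the bound for $N_i$ when the initial segment has small primes to spare.

\begin{lemma}\label{spare}
Let $1\le i\le r$. If $a_i\le\frac25b_i$ and $s_i\ge\frac65b_i$, then $b_i\ll W^2(\eta_i+5\Delta)$.
\end{lemma}

\begin{proof}
Write $b=b_i$ and $\theta=\eta_i+5\Delta$, so that $\theta\ge2\Delta$. We distribute the indices $i,i-1,\dots,1$, in this order, among three sets $I_1,I_2,U$ that are initially empty. An index is placed in $I_1$ if this keeps $a(I_1)\le b/2$. Failing that, it is placed in $I_2$ if this keeps $a(I_2)\le b/2$. Otherwise it is placed in $U$. At the end, $a(U)\ge s_i-b\ge b/5$.

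Let $l$ be the least element of $U$. For $\nu=1,2$, let $I_\nu'$ consist of the elements of $I_\nu$ exceeding $l$. Then $a(I_\nu')+a_l>b/2$, so \eqref{avoid}, applied to $I'_\nu\cup\{l\}$, gives
\[
a(I_\nu')\ge\tfrac12b-\tfrac12a_l-\theta.
\]
All indices below $l$ belong to $I_1\cup I_2$, and $s_{l-1}\ge a_l-\Delta$ by \eqref{dense}. Therefore
\begin{equation}\label{full}
a(I_1)+a(I_2)\ge b-2\theta-\Delta.
\end{equation}

Take $T=e^{b-\Delta}$. By \eqref{near} and the positivity of $K$,
\[
N_i\le2M_T\Big(e^{-\ii\alpha t}F_{I_1}F_{I_2}\prod_{k\in U}S_{a_k}\Big).
\]
The integrand has modulus at most $e^{s_i}$, so the range $|t|\le e^{9b/20}$ contributes $O(e^{s_i-11b/20+\Delta})$. In the remaining range, Lemma \ref{vino} applies to each $S_{a_k}$ because $a_k\le2b/5$. H\"older's inequality gives $\sum_{k\in U}a_k^3\ge a(U)^3/W^2$, whence in this range
\[
\prod_{k\in U}|S_{a_k}(t)|\le\exp\Big(a(U)+O(W)-\frac{c_0b}{125W^2}\Big).
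\]
By \eqref{ms} and Schwarz's inequality,
\[
M_T(|F_{I_1}F_{I_2}|)\ll\exp\big(\tfrac12a(I_1)+\tfrac12a(I_2)+\Delta\big).
\]
We combine these bounds, using \eqref{full} and $a(U)=s_i-a(I_1)-a(I_2)$, and find that
\[
N_i\le e^{s_i-b/2+O(\theta)}\big(e^{-b/20}+e^{-c_0b/(125W^2)}\big).
\]
Since $N_i\ge e^{s_i-b/2-\theta}$, it follows that $b\ll W^2\theta$.
\end{proof}

\subsection*{The structure of a large class}
Suppose from now on that \eqref{goal} fails. Then $N_r\ge e^{s/2-3\Delta}$, and by \eqref{avoid}, every non-empty set $H\subseteq\{1,\dots,r\}$ satisfies
\begin{equation}\label{R}
|a(H)-\tfrac12s|\ge\tfrac12a_{\min H}-8\Delta.
\end{equation}
Let $m$ be the least index with $s_m>s/2$, and put
\[
a=a_m,\qquad \rho=s_m-\tfrac12s,\qquad J=\{m+1,\dots,r\}.
\]
Then $0<\rho\le a$ and $a(J)=\frac12s-\rho$. Also $a\ge s_m/m>s/(2W)$, so that \eqref{param} gives
\begin{equation}\label{big}
a\ge\tfrac13\eps^{-4}W^2\Delta.
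\end{equation}
In particular, $\Delta=o(a)$.

The choice $H=J\cup\{m\}$ in \eqref{R} gives $\rho\le\frac12a+8\Delta$. If $J$ were empty, we would have $\rho=s/2$, and $2a\le s+\Delta$ by \eqref{dense}. This would imply $s\ll\Delta$, which is false. We may therefore also take $H=J$, and this gives $\rho\ge\frac12a_{m+1}-8\Delta$. Consequently,
\begin{equation}\label{half}
|\rho-\tfrac12a|\le8\Delta,\qquad a\le a_{m+1}\le a+32\Delta.
\end{equation}

For $l<m$, the choice $H=J\cup\{l\}$ gives $|a_l-\rho|\ge\frac12a_l-8\Delta$. In view of \eqref{half}, either $a_l\ge a-32\Delta$ or $a_l\le\frac13a+11\Delta$. Let $w$ be the largest index with $a_w\le\frac13a+11\Delta$. It exists because $a_1\le\Delta$, and it satisfies $1\le w<m$. Put
\[
I=\{w+1,\dots,m\},\qquad j=m-w.
\]
Then $1\le j\le W$ and
\begin{equation}\label{equal}
a-32\Delta\le a_l\le a\qquad(l\in I).
\end{equation}
In particular $b_w=a+O(\Delta)$, and $a_w\le\frac25b_w$.

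Apply \eqref{desc} to the set $J$, with $i'=w$ and $i=r$. This shows that
\[
-3\Delta\le\eta_w\le5\Delta+\rho-\tfrac12b_w\le29\Delta.
\]
If $s_w\ge\frac65b_w$, then Lemma \ref{spare} gives $a\ll W^2\Delta$, and this contradicts \eqref{big} when $\eps$ is small. Hence $s_w<\frac65a$. The quantity
\[
a(I\cup\{m+1\})-\tfrac12s=\rho+a_{m+1}-s_w=\tfrac32a-s_w+O(\Delta)
\]
is therefore positive, and by \eqref{R} it is at least $\frac12a-O(\Delta)$. Thus $s_w\le a+O(\Delta)$. The corresponding lower bound follows from \eqref{dense}. We have shown that
\begin{equation}\label{shape1}
s_w=a+O(\Delta),\qquad N_w=e^{a/2+O(\Delta)}.
\end{equation}
Since $a(I)=\frac12s+\rho-s_w$ and $a(J)=\frac12s-\rho$, we also have
\begin{equation}\label{shape2}
a(I)=\tfrac12(s-a)+O(\Delta),\qquad a(J)=\tfrac12(s-a)+O(\Delta).
\end{equation}
Together with \eqref{equal}, this gives
\begin{equation}\label{shape3}
a(I)=ja+O(j\Delta),\qquad s=(2j+1)a+O(j\Delta).
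\end{equation}

\subsection*{The case $j=1$}
Here $s=3a+O(\Delta)$ and $a(J)=a+O(\Delta)$, so $J$ has one element. Every member of the class is of the form $dpq$, with $d\in\mathscr D_w$ and primes $p,q$ of size $e^{a+O(\Delta)}$. Fix $d$. Put $\kappa=1$ in the logarithmic case and $\kappa=0$ in the reciprocal case, and write $u=p+q-\kappa$ and $v=pq$. Then $u/v$ equals $1-e^{-f(pq)}$ or $f(pq)$, respectively. By \eqref{near}, it lies in an interval of length $2e^{\Delta-s}$ that depends only on $d$. Since $v/u=e^{a+O(\Delta)}$, there is a number $\xi$, depending only on $d$, with $|v/u-\xi|\le e^{-a+O(\Delta)}$.

By Dirichlet's theorem there are integers $y,z$ with $1\le z\le e^{a/2}$ and $|z\xi-y|\le e^{-a/2}$. The integer $k=zv-yu$ then satisfies $|k|\le e^{a/2+O(\Delta)}$, and
\[
(zp-y)(zq-y)=zk-\kappa yz+y^2.
\]
The left side is non-zero. Indeed, $|v/u-y/z|\le1$, whereas $p-v/u=p(p-\kappa)/u$ is large, and the same holds with $q$ in place of $p$. The left side has modulus $e^{O(a)}$, so by the divisor bound each $k$ arises from at most $e^{o(a)}$ pairs $p,q$. It follows that $N_r\le N_we^{a/2+o(a)}=e^{a+o(a)}$. This contradicts $N_r\ge e^{s/2-3\Delta}$.

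\subsection*{The case $j\ge2$}
Put $T=e^{s-\Delta}$ and
\[
D(t)=\frac1{N_w}\sum_{d\in\mathscr D_w}e^{\ii tf(d)},\qquad V=M_T(|D|^{2j}|F_I|^2).
\]
We derive incompatible lower and upper bounds for $V$. By \eqref{near} and the positivity of $K$,
\[
e^{s/2-3\Delta}\le N_r\le2N_wM_T(|DF_IF_J|).
\]
From \eqref{ms} and \eqref{shape2} we have $M_T(|F_I|^2)\ll e^{a(I)}$ and $M_T(|F_J|^2)\ll e^{a(J)}$. Schwarz's inequality, with \eqref{shape1} and \eqref{shape2}, therefore gives
\[
M_T(|DF_I|^2)\ge e^{s-a-a(J)-O(\Delta)}=e^{a(I)-O(\Delta)}.
\]
By H\"older's inequality and \eqref{shape3},
\begin{equation}\label{lower}
V\ge\frac{M_T(|DF_I|^2)^j}{M_T(|F_I|^2)^{j-1}}\ge e^{ja-O(j\Delta)}.
\end{equation}

For the upper bound, let $\mu=\lceil j/2\rceil$, and choose a set $I_0\subset I$ with $\mu$ elements. The point of the next lemma is that in the presence of the weight $|D|^{2j}$, only the variables in $I_0$ are needed for the mean value. The others remain available for Lemma \ref{vino}.

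\begin{lemma}\label{weight}
One has $M_T(|D|^{2j}|F_{I_0}|^2)\le\exp\big((2\mu-j)a+O(j\Delta)\big)$.
\end{lemma}

\begin{proof}
The mean value equals
\[
N_w^{-2j}\sum_{d_1,\dots,d_{2j}\in\mathscr D_w}\ \sum_{v_1,v_2\in\mathscr E(I_0)}K\bigg(Tf\Big(\frac{v_1d_1\cdots d_j}{v_2d_{j+1}\cdots d_{2j}}\Big)\bigg).
\]
Write $v_1=v_0u$ and $v_2=v_0v$, where $v_0=(v_1,v_2)$. The numbers $u,v$ are coprime and square-free, and they have the same number $k$ of prime factors, with $0\le k\le\mu$. It suffices to bound the contribution of one value of $k$. Put $\nu=\max(0,j-2k)$. Fix $d_{\nu+1},\dots,d_{2j}$, and fix $v_0$, for which there are at most $e^{(\mu-k)a}$ choices. The remaining sum is of the form
\begin{equation}\label{inner}
\sum_{u,v,d_1,\dots,d_\nu}K\big(T(f(\varrho)-\beta)\big),\qquad \varrho=\frac{ud_1\cdots d_\nu}{v},
\end{equation}
with $\beta$ fixed.

We claim that each value of $f(\varrho)$ occurs at most $e^{2j\Delta}$ times in \eqref{inner}. The exponents $\nu_p(\varrho)$ lie in $[-1,j]$. By \eqref{f2}, the value $f(\varrho)$ determines those with $p>j+1$. This leaves at most $(j+2)^j\le e^{j\Delta}$ possibilities for $\varrho$. The prime factors of $uv$ exceed $e^{a/2}$, while those of the $d_l$ do not. Hence $\varrho$ determines $u$, $v$ and $d_1\cdots d_\nu$. The last product has at most $jW$ prime factors, counted with multiplicity, and these can be distributed among $d_1,\dots,d_\nu$ in at most $j^{jW}\le e^{j\Delta}$ ways. The claim follows.

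By \eqref{shape1}, the height of $\varrho$ is at most $\exp((2k+\nu)a+O(j\Delta))$. We now deduce from \eqref{space} and \eqref{shape3} that the sum \eqref{inner} is at most
\[
e^{O(j\Delta)}\big(1+e^{(4k+2\nu-2j-1)a}\big).
\]
Since $N_w^{-\nu}=e^{-\nu a/2+O(j\Delta)}$, the total contribution of $k$ is at most
\[
e^{(\mu-k-\nu/2)a+O(j\Delta)}\big(1+e^{(4k+2\nu-2j-1)a}\big).
\]
If $2k\le j$, then $2k+\nu=j$, and this bound is $e^{(\mu-j/2)a+O(j\Delta)}$. That suffices because $\mu\ge j/2$. If $2k>j$, then $k=\mu=(j+1)/2$ and $\nu=0$. The bound is then $e^{a+O(j\Delta)}$, which suffices because $2\mu-j=1$.
\end{proof}

When $V$ is expanded in terms of $K$, all summands are non-negative. We may therefore let the variables indexed by $I\setminus I_0$ run over all integers in their ranges. This gives
\[
V\le M_T\Big(|D|^{2j}|F_{I_0}|^2\prod_{l\in I\setminus I_0}|S_{a_l}|^2\Big).
\]
The integrand is at most $e^{2a(I)}$, so by \eqref{shape2} the range $|t|\le e^{2a}$ contributes at most $e^{a+O(\Delta)}$. For $e^{2a}<|t|\le T$ we use Lemma \ref{vino} with $b=s$. We have $s\le3ja$ by \eqref{shape3}, and $a/2\le a_l\le a$ for $l\in I$. Also $j-\mu\ge j/3$, because $j\ge2$. Hence, in this range,
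\[
\prod_{l\in I\setminus I_0}|S_{a_l}(t)|^2\le\exp\big(2(j-\mu)a-c_1a/j+O(j)\big)
\]
with an absolute constant $c_1>0$. Lemma \ref{weight} now yields
\[
V\le e^{a+O(\Delta)}+e^{ja-c_1a/j+O(j\Delta)}.
\]
Comparison with \eqref{lower} shows that $(j-1)a\ll j\Delta$ or $a\ll j^2\Delta$. In either case $a\ll W^2\Delta$, which contradicts \eqref{big} once $\eps$ is fixed sufficiently small. This establishes \eqref{goal}, and with it Theorem \ref{T4}.

\subsection*{Application to Lehmer numbers}
We use the logarithmic case. Let $x$ be large, and let $n\in(x/2,x]$ be a Lehmer number. It is coprime to $\varphi(n)$ and hence square-free, say $n=p_1\cdots p_r$ with $p_1<\dots<p_r$. Write $n-1=k\varphi(n)$. Then $2\le k\le\log x$ and
\[
0<f(n)-\log k=\log\frac n{n-1}\le\frac2n.
\]
Let $1\le l\le r$ and $d=p_1\cdots p_{l-1}$. Since $k\ge2$ is coprime to $d$, the integers $d$ and $k\varphi(d)$ are distinct. Neither exceeds $kd$, so that
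\begin{equation}\label{pom}
\frac1{kd}\le|f(d)-\log k|\le\frac2n+\frac{2r}{p_l}\le\frac{2r+2}{p_l}.
\end{equation}
Thus $p_l\ll(\log x)^2d$, and \eqref{hyp} holds with $\alpha=\log k$. We apply Theorem \ref{T4} and sum over $k$. The resulting factor $\log x$ is absorbed by reducing $c$. Summation over dyadic intervals then gives Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2}}

Let $n$ be a solution of $\varphi(n)\mid n-h$ that is not of the form $hp$. Write $n=um$, where $m$ is the largest square-free divisor of $n$. Then $\varphi(n)=u\varphi(m)$, and hence $u\mid h$. With $h'=h/u$, we have
\[
m-h'=k\varphi(m)
\]
for some integer $k$. It suffices to fix $u$ and count the possible $m\in(x/2,x]$, for $x$ large in terms of $h$. In this range $1\le k\le\log x$, and in the logarithmic case $|f(m)-\log k|\le2|h|/m$.

Write $m=p_1\cdots p_r$ with $p_1<\dots<p_r$. For $1\le l\le r$, put $d=p_1\cdots p_{l-1}$ and $v=m/d>1$. Suppose that $d=k\varphi(d)$. Then $h'=d(v-\varphi(v))$. If $v$ is prime, this gives $h'=d$ and $n=hv$, which was excluded. If $v$ is composite, then $v-\varphi(v)\ge v^{1/2}$, so that $m=dv\le h^2$. This is impossible for large $x$.

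Hence $d\ne k\varphi(d)$, and the argument leading to \eqref{pom} gives $p_l\le(2r+2|h|)kd\le Ld$. The number $m$ therefore satisfies \eqref{hyp} with $\alpha=\log k$. We apply Theorem \ref{T4}, and sum over $k$, over dyadic intervals, and over the positive divisors $u$ of $h$. This proves Theorem \ref{T2}.

\section{Proof of Theorem \ref{T3}}

Here we use the reciprocal case. Let $x$ be large, and let $n\in(x/2,x]$ be counted by $G_\delta(x)$. No prime $p\mid n$ divides $n/p$, so $n=p_1\cdots p_r$ with $p_1<\dots<p_r$ and $r\ge2$. Each $p_l$ divides $\sum_{p\mid n}n/p-\delta$, and this number is positive. Consequently,
\[
f(n)=k+\delta/n
\]
with an integer $k$ in the range $1\le k\le\log x$.

Let $1\le l\le r$ and $d=p_1\cdots p_{l-1}$. If $d=1$ then $f(d)=0$, and otherwise $f(d)$ has exact denominator $d$. In either case $f(d)\neq k$, whence
\[
\frac1d\le|f(d)-k|\le\frac1n+\frac r{p_l}\le\frac{r+1}{p_l}.
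\]
Thus \eqref{hyp} holds with $\alpha=k$. Theorem \ref{T3} now follows from Theorem \ref{T4} by summation over $k$ and over dyadic intervals.

\end{document}
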